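\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand*{\alg}{\mathrm{alg}}
\newcommand*{\smth}{\mathrm{smth}}
\newcommand*{\hol}{\mathrm{hol}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes_{#1}}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\xra}{\xrightarrow}

\begin{document}
\title[Quasi-freeness of locally convex Toeplitz algebras]{A short proof of
quasi-freeness\\ for locally convex Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pirkovskii's theorem that, under a convolution condition
on the weights, the embedding of the algebraic Toeplitz algebra into its completion
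$\cT_{P,Q}$ is a homological epimorphism and $\cT_{P,Q}$ is quasi-free.
As a by-product, we find that the condition is also necessary for the embedding
to be a homological epimorphism.
\end{abstract}

\maketitle

\section{Introduction}

Among associative algebras, the role of smooth varieties is played by the quasi-free
algebras of Schelter \cite{Schelter} and of Cuntz and Quillen \cite{CQ}. These are the
algebras that have a projective bimodule resolution of length at most one. One example
is the algebraic Toeplitz algebra $\cT_\alg=\CC\langle u,v\rangle/(uv-1)$; see Meyer
\cite{Meyer}. Quasi-freeness need not survive completion. Answering a question of
Aristov, Pirkovskii \cite{Pir} showed that it does hold for Cuntz's smooth Toeplitz
algebra \cite{Cuntz}. More generally, he attached a completion $\cT_{P,Q}$ of $\cT_\alg$
to any two monotone weighted sets $P$ and $Q$. His main theorem \cite[Theorem~6.1]{Pir}
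says that, if $P*P\prec P$ and $Q*Q\prec Q$, then $\cT_\alg\to\cT_{P,Q}$ is a homological
epimorphism and $\cT_{P,Q}$ is quasi-free.

The proof in \cite{Pir}, which is the only earlier one that we know, has four steps.
First, $\cT_\alg$ is shown to be quasi-free, by splitting square-zero extensions and
comparing the algebraic and topological notions. Second, the bimodule $\Omega^1\cT_\alg$
of noncommutative $1$-forms is computed. Third, a general criterion for homological
epimorphisms from quasi-free algebras is established. Finally, the universal derivation
is expanded in a basis and estimated in a fourfold K\"othe space.

Our goal is to prove the theorem directly from the definitions. The point is that both
$R=\cT_\alg$ and $R=\cT_{P,Q}$ have a resolution
\[
0\to R\Ptens R\to R\Ptens R\to R\to 0
\]
by free bimodules of rank one, with the same formulas for the differential and for the
contracting homotopy. A few lines of algebra verify this (Proposition~\ref{prop:res})
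and replace the first three steps. It remains to check that one derivation is continuous.
Here we keep Pirkovskii's idea that the Leibniz rule produces convolutions of weights,
but our estimate needs neither the values of the derivation on the generators nor
coordinates on the tensor product. The resolution also shows that the conditions on
$P$ and $Q$ are necessary for $\cT_\alg\to\cT_{P,Q}$ to be a homological epimorphism
(Proposition~\ref{prop:converse}).

The strategy of completing an explicit resolution goes back to Taylor \cite{Taylor}.
The closest algebraic work is that of Chen, Li, and Wang \cite[Theorem~4.1]{CLW}, who
use an explicit derivation to resolve Leavitt path algebras, $\cT_\alg$ among them, by
projective bimodules attached to the vertices of a quiver. The derivation in
Section~\ref{sect:res} plays the same role for a different complex. No result of
\cite{Pir} or \cite{CLW} is used in our proofs.

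\section{Preliminaries}

\subsection{Locally convex algebras and resolutions}
We work with unital algebras over $\CC$ and refer to \cite{Hel} for background.
A {\em $\Ptens$-algebra} is a complete locally convex algebra $R$ with jointly continuous
multiplication. We write $\mu_R\colon R\Ptens R\to R$ for the induced map on the completed
projective tensor product. Bimodules over $R$ are likewise complete, with jointly
continuous actions. The bimodule $R\Ptens R$, where $a(x\otimes y)b=ax\otimes yb$, is free
and hence projective.

A complex is {\em admissible} when it has a continuous linear contracting homotopy.
A {\em projective bimodule resolution} of $R$ is an admissible complex of bimodules
$F_\bullet\to R\to 0$ with all $F_n$ projective. The algebra $R$ is {\em quasi-free} if it
has such a resolution with $F_n=0$ for $n>1$. A continuous homomorphism $A\to B$ of
$\Ptens$-algebras is a {\em homological epimorphism} if the complex
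\[
B\ptens{A}F_\bullet\ptens{A}B\to B\to 0
\]
is admissible for one projective bimodule resolution $F_\bullet$ of $A$. It is then
admissible for all of them, since any two are homotopy equivalent. These definitions
agree with those in \cite[Section~2.1]{Pir}.

\subsection{Locally convex Toeplitz algebras}
The algebra $\cT_\alg$ has generators $u,v$ and the single relation $uv=1$. It has the
countable basis $\{v^iu^j : i,j\ge 0\}$, so the strongest locally convex topology makes it
a $\Ptens$-algebra. We give it this topology.

Following \cite{Pir}, we call a nonempty set $P$ of nondecreasing real sequences
$p=(p_n)_{n\ge 0}$ with $p_0=1$ a {\em monotone weighted set} if it is directed upwards
under the pointwise order, and if every $p\in P$ admits $p'\in P$ and $C>0$ with
\begin{equation}
\label{weight}
p_{i+j}\le Cp'_ip'_j\qquad (i,j\ge 0).
\end{equation}
Put $(p*p)_n=\sum_{k=0}^n p_kp_{n-k}$. The notation $P*P\prec P$ means that every $p\in P$
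satisfies $p*p\le Cp'$ for some $p'\in P$ and $C>0$. As $P$ is directed, allowing
convolutions of two different elements of $P$ gives the same condition.

For monotone weighted sets $P$ and $Q$, the space $\cT_{P,Q}$ is the completion of
$\cT_\alg$ with respect to the directed family of norms
\begin{equation}
\label{norms}
\Bigl\|\sum_{i,j}c_{ij}v^iu^j\Bigr\|_{q,p}=\sum_{i,j}|c_{ij}|\,q_ip_j
\qquad (q\in Q,\; p\in P).
\end{equation}
It is a $\Ptens$-algebra. Indeed, $(v^iu^j)(v^ku^\ell)=v^mu^n$ with $m\le i+k$ and
$n\le j+\ell$, so monotonicity and \eqref{weight} give an inequality
$\|ab\|_{q,p}\le C\|a\|_{q',p'}\|b\|_{q',p'}$ for monomials $a,b$. By \eqref{norms}, it then
holds for all $a,b\in\cT_\alg$.

\section{A free resolution of length one}
\label{sect:res}

In this section we construct the resolution and its contracting homotopy.
Write $A=\cT_\alg$ and $e=1-vu$, so that $e^2=e$ and $ue=ev=0$. Define an element
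$\omega\in A\otimes A$ and a derivation $D\colon A\to A\otimes A$ by
\begin{gather*}
\omega=v\otimes u-vu\otimes 1+e\otimes v,\\
D(u)=u\otimes 1,\qquad D(v)=e\otimes 1-vu\otimes v.
\end{gather*}
The derivation exists because these values respect the relation $uv=1$:
\[
D(u)v+uD(v)=u\otimes v-u\otimes v=0.
\]
For any $\Ptens$-algebra $R$ containing $A$, consider the sequence of $R$-bimodules
\begin{equation}
\label{res}
0\to R\Ptens R\xra{\partial_R}R\Ptens R\xra{\mu_R}R\to 0,
\qquad \partial_R(a\otimes b)=a\omega b.
\end{equation}
It is a complex, since $\mu_R(\omega)=vu-vu+ev=0$.

\begin{prop}
\label{prop:res}
Let $R$ be a $\Ptens$-algebra containing $A$ as a dense subalgebra. If
$D\colon A\to R\Ptens R$ is continuous for the topology that $A$ inherits from $R$,
then \eqref{res} is admissible.
\end{prop}

\begin{proof}
We drop the subscript $R$. Extend $D$ by continuity to a derivation $R\to R\Ptens R$.
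We have
\begin{align*}
\partial D(u)&=u\omega=1\otimes u-u\otimes 1,\\
\partial D(v)&=e\omega-vu\omega v=e\otimes v-v\otimes 1+vu\otimes v=1\otimes v-v\otimes 1.
\end{align*}
A continuous derivation on $R$ is determined by its values at $u$ and $v$, so
\begin{equation}
\label{dD}
\partial D(b)=1\otimes b-b\otimes 1\qquad (b\in R).
\end{equation}
Define continuous linear maps $s\colon R\to R\Ptens R$ and $h\colon R\Ptens R\to R\Ptens R$ by
\[
s(a)=a\otimes 1,\qquad h(a\otimes b)=aD(b).
\]
Then $\mu s=1$. By \eqref{dD}, $\partial h(a\otimes b)=a\otimes b-ab\otimes 1$, that is,
$\partial h+s\mu=1$. Finally, the Leibniz rule gives
\[
h(axb)=ah(x)b+a\mu(x)D(b)\qquad (a,b\in R,\; x\in R\otimes R).
\]
Take $x=\omega$. Since $\mu(\omega)=0$ and
\[
h(\omega)=vD(u)+eD(v)=vu\otimes 1+e\otimes 1=1\otimes 1,
\]
we get $h\partial=1$. Thus $s$ and $h$ form a contracting homotopy.
\end{proof}

\begin{remark}
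The formulas arise as follows. With $db=1\otimes b-b\otimes 1$, we have
$\omega=v\,du+e\,dv$. This one form determines both $du=u\omega$ and
$dv=e\omega-vu\omega v$, and $D$ records the coefficients. Thus, in the situation of
Proposition~\ref{prop:res}, the bimodule $\Omega^1R=\ker\mu_R$ is free on $\omega$.
For comparison, \cite[Theorem~4.2]{Pir} identifies $\Omega^1A$ with $(A\oplus Ae)\otimes A$.
The isomorphism $A\oplus Ae\to A$, $(a,b)\mapsto au+b$, carries the universal derivation
found there to $D$.
\end{remark}

\section{The main result}

\begin{theorem}[{Pirkovskii \cite[Theorem~6.1]{Pir}}]
\label{thm:main}
Suppose that the monotone weighted sets $P$ and $Q$ satisfy $P*P\prec P$ and $Q*Q\prec Q$.
Then $\cT_\alg\to\cT_{P,Q}$ is a homological epimorphism, and $\cT_{P,Q}$ is quasi-free.
\end{theorem}

\begin{proof}
Put $B=\cT_{P,Q}$, and fix a continuous seminorm $\|\cdot\|$ on $B\Ptens B$. The actions of
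$B$ on $B\Ptens B$ are jointly continuous, so there are $q\in Q$, $p\in P$, and $C>0$
such that
\[
\|aD(z)b\|\le C\|a\|_{q,p}\|b\|_{q,p}\qquad (a,b\in B,\; z\in\{u,v\}).
\]
Apply this to each term of
\[
D(v^iu^j)=\sum_{k=0}^{i-1}v^k\,D(v)\,v^{i-1-k}u^j+\sum_{k=0}^{j-1}v^iu^k\,D(u)\,u^{j-1-k}.
\]
Since $p$ and $q$ are nondecreasing, $p\le p*p$, and $q\le q*q$, we obtain
\[
\|D(v^iu^j)\|\le Cp_j\sum_{k=0}^{i-1}q_kq_{i-1-k}+Cq_i\sum_{k=0}^{j-1}p_kp_{j-1-k}
\le 2C\,(q*q)_i\,(p*p)_j.
\]
By hypothesis, the right-hand side is at most $C'q'_ip'_j$, where $q'\in Q$, $p'\in P$, and
$C'$ do not depend on $i,j$. Hence $\|D(a)\|\le C'\|a\|_{q',p'}$ for all $a\in A$,
by \eqref{norms}.

Proposition~\ref{prop:res} therefore applies to $R=B$. It also applies to $R=A$, because
every linear map is continuous for the strongest locally convex topology. So \eqref{res}
is a projective bimodule resolution for both algebras. In particular, $B$ is quasi-free.

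Now let $F_\bullet$ be the resolution \eqref{res} of $A$. Under the canonical isomorphism
\[
B\ptens{A}(A\Ptens A)\ptens{A}B\cong B\Ptens B,\qquad b\otimes x\otimes b'\mapsto bxb',
\]
the differential of $B\ptens{A}F_\bullet\ptens{A}B$ becomes $b\otimes b'\mapsto b\omega b'$,
and the augmentation to $B$ becomes $\mu_B$. The result is the admissible complex
\eqref{res} for $B$. Thus $A\to B$ is a homological epimorphism.
\end{proof}

Let us recover the two special cases treated in \cite[Corollaries~6.2 and~6.3]{Pir}.
The algebra $A$ has a second basis, consisting of $1$, the elements $v^n,u^n$ ($n\ge 1$),
and the matrix units $v^ieu^j$ ($i,j\ge 0$). Assign to them the degrees $0$, $n$, and $i+j$,
respectively. The smooth Toeplitz algebra $\cT_\smth$ is the completion of $A$ for the
weighted $\ell^1$-norms in this basis that give an element of degree $n$ the weight
$p^{(k)}_n=(1+n)^k$, where $k=1,2,\ldots$\,. The weights $p^{(k)}_n=k^n$ give Panarin's
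holomorphic Toeplitz algebra $\cT_\hol$ (see \cite[Section~2.2]{Pir} for both).

\begin{corollary}
The algebras $\cT_\smth$ and $\cT_\hol$ are quasi-free, and the embeddings of $\cT_\alg$
into them are homological epimorphisms.
\end{corollary}

\begin{proof}
In either case we have, with constants $C_k$ depending only on $k$,
\[
p^{(k)}_{i+j}\le p^{(k)}_ip^{(k)}_j\le p^{(2k)}_{i+j},\quad
(n+2)\,p^{(k)}_{n+2}\le C_k\,p^{(k+1)}_n,\quad
p^{(k)}*p^{(k)}\le p^{(2k+1)}.
\]
So $P=\{p^{(k)}\}$ is a monotone weighted set with $P*P\prec P$. Give $v^iu^j$ the degree
$i+j$. The identity $v^ieu^j=v^iu^j-v^{i+1}u^{j+1}$ and its telescoping sums express each
element of degree $n$ in either basis as a signed sum of at most $n+2$ elements of degree
at most $n+2$ in the other. By the inequalities above, the completion in question is
therefore $\cT_{P,P}$, and Theorem~\ref{thm:main} applies.
\end{proof}

We end with the converse, which the resolution makes easy.

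\begin{prop}
\label{prop:converse}
Let $P$ and $Q$ be monotone weighted sets. If $\cT_\alg\to\cT_{P,Q}$ is a homological
epimorphism, then $P*P\prec P$ and $Q*Q\prec Q$.
\end{prop}

\begin{proof}
As above, the complex \eqref{res} for $B=\cT_{P,Q}$ is obtained by tensoring a projective
resolution of $A$. It is therefore admissible, and $\partial_B$ has a continuous linear left
inverse $g$. By \eqref{dD} for $R=A$, we have $D(a)=g(1\otimes a-a\otimes 1)$ for $a\in A$.
Hence $D$ is continuous for the topology inherited from $B$.

Fix $q\in Q$ and $p\in P$. The projective tensor square of $\|\cdot\|_{q,p}$ is the weighted
$\ell^1$-norm in which $v^iu^j\otimes v^ku^\ell$ has weight $q_ip_jq_kp_\ell$. Evaluate it on
\begin{align*}
D(u^{n+1})&=\sum_{k=0}^n u^{k+1}\otimes u^{n-k},\\
D(v^{n+1})&=\sum_{k=0}^n\bigl(v^k\otimes v^{n-k}-v^{k+1}u\otimes(v^{n-k}+v^{n-k+1})\bigr).
\end{align*}
No terms cancel, so the values are at least $(p*p)_n$ and $(q*q)_n$, respectively.
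The continuity of $D$ now gives $p'\in P$, $q'\in Q$, and $C>0$ with
$(p*p)_n\le Cp'_{n+1}$ and $(q*q)_n\le Cq'_{n+1}$ for all $n$. By \eqref{weight}, we have
$p'_{n+1}\le C'p''_1p''_n$ for some $p''\in P$ and $C'>0$, and likewise for $q'$.
The result follows.
\end{proof}

\end{document}
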